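\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mtp}{\mathrm{MTP}_2}
\newcommand{\LLC}{\mathrm{LLC}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ent}{Ent}

\title{Maximum Likelihood Estimation for Totally Positive\\ Log-Concave Densities is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
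\maketitle

\begin{abstract}
We determine the computational complexity of maximum likelihood estimation for log-concave densities that are totally positive ($\mtp$) or log-$L^\natural$-concave (LLC). The ordinary log-concave maximum likelihood estimator (MLE) can be approximated in polynomial time. Robeva, Sturmfels, Tran and Uhler asked whether this remains true under total positivity. It does not, unless $\mathsf P=\PS$. For every $\varepsilon>0$, it is $\PS$-hard to approximate the maximal average log-likelihood of $n$ points in $\R^d$ within $d^{1-\varepsilon}$. This holds for samples in $\{0,1\}^d$, where the value always lies between $0$ and $O(d\log(nd))$, and it survives small perturbations of the sample. Conversely, a conditional gradient method solves the binary problem in polynomial space. We also show that sampling from the MLE is $\PS$-hard, and that near-optimal densities need not have short descriptions unless the polynomial hierarchy collapses.
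\end{abstract}

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be a sample in $\R^d$, with repetitions allowed. A shape-constrained density estimator maximizes the average log-likelihood
\[
\ell(f)\,=\,\frac1n\sum_{k=1}^n\log f(X_k)
\]
over a class of densities described by a qualitative property. No bandwidth has to be chosen, but the optimization problem is infinite-dimensional, and one has to find a way of solving it.

For log-concave densities this difficulty has been overcome. Cule, Samworth and Stewart \cite{CSS} showed that the logarithm of the MLE is a tent function, determined by its heights at the $n$ sample points. Their algorithm is exponential in $d$. Axelrod, Diakonikolas, Sidiropoulos, Stewart and Valiant \cite{ADSSV} then gave a randomized algorithm that runs in time polynomial in $n$, $d$ and $1/\delta$ and returns a density whose likelihood is within $\delta$ of the optimum. That density can be evaluated and sampled from efficiently.

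This paper concerns densities that are also positively dependent. A density $f$ is \emph{multivariate totally positive of order two} ($\mtp$) if
\[
f(x)f(y)\,\le\, f(x\wedge y)f(x\vee y)\qquad\text{for all }x,y\in\R^d,
\]
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum \cite{FKG,KR}. It is \emph{log-$L^\natural$-concave} (LLC) if it satisfies the stronger condition \cite{Murota}
\[
f(x)f(y)\,\le\, f\bigl((x+\alpha\one)\wedge y\bigr)\,f\bigl(x\vee(y-\alpha\one)\bigr)\qquad\text{for all }x,y\in\R^d,\ \alpha\ge0.
\]
Robeva, Sturmfels, Tran and Uhler \cite{RSTU} introduced the two estimation problems
\begin{align}
L_{\mtp}(X)&=\sup\{\ell(f): f\text{ is a log-concave }\mtp\text{ density}\},\label{eq:mtp}\\
L_{\LLC}(X)&=\sup\{\ell(f): f\text{ is a log-concave LLC density}\}.\label{eq:llc}
\end{align}
They proved that three generic points suffice for the MLE to exist in any dimension, which makes these classes appealing for high-dimensional data. Their algorithms optimize over heights on a set that can be exponentially large in $d$. They asked whether the polynomial time methods for the log-concave MLE can be extended to this setting, and expressed optimism that they can \cite[Sections 4 and 6]{RSTU}.

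There were good reasons for optimism. Both problems are convex in $\log f$. The support of the MLE is a polytope whose facets can be listed in polynomial time \cite[Section 2]{RSTU}. The Gaussian $\mtp$ MLE is a convex program in $O(d^2)$ variables \cite{LUZ}. By contrast, familiar hard likelihood problems, such as fitting Gaussian mixtures \cite{TD}, are nonconvex.

\medskip\noindent\textbf{Results.}
We answer the question in the negative, and we identify the exact complexity for binary samples. Call a sample in $\{0,1\}^d$ \emph{nondegenerate} if no coordinate is constant on it and no two coordinates agree on it. For such samples the values \eqref{eq:mtp} and \eqref{eq:llc} are finite and equal.

\begin{theorem}[Complexity of the MLE]\label{thm:main}
Fix $0<\varepsilon<1$, and let $L$ denote either $L_{\mtp}$ or $L_{\LLC}$.
\begin{itemize}
\item[(a)] It is $\PS$-hard to compute a number within $d^{1-\varepsilon}$ of $L(X)$, given a nondegenerate sample $X$ of $n\le d^{1+\varepsilon}$ points in $\{0,1\}^d$. The reduction remains valid if each sample point is replaced by an arbitrary point at $\ell_\infty$-distance at most $n^{-2}$.
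\item[(b)] For nondegenerate samples in $\{0,1\}^d$, a number within $\delta$ of $L(X)$ can be computed in space polynomial in $n$, $d$ and $1/\delta$.
\end{itemize}
\end{theorem}

\begin{remark}
The exponent in (a) is best possible. Every nondegenerate binary sample satisfies $0\le L(X)\le 1+d\log(nd^3)$, by Proposition~\ref{prop:binary}. Thus, unless $\mathsf P=\PS$, no polynomial time algorithm improves by a power of $d$ on the one that always answers zero. The second sentence of (a) shows that the difficulty is not caused by ties in the data.
\end{remark}

One might hope to use the estimator without computing its likelihood. The next result rules out three ways of doing so.

\begin{corollary}\label{cor:main}
Fix $0<\varepsilon<1$ and consider nondegenerate binary samples, with MLE $f_X$.
\begin{itemize}
\item[(i)] If the fitted values $\log f_X(X_k)$ can be approximated within $d^{1-\varepsilon}$ in polynomial time, then $\mathsf P=\PS$.
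\item[(ii)] If one can sample from a distribution within Wasserstein distance $\delta$ of $f_X$ in time polynomial in $n$, $d$ and $1/\delta$, then $\mathsf{BPP}=\PS$.
\item[(iii)] Suppose that every sample admits a log-concave $\mtp$ density $f$ with $\ell(f)\ge L(X)-d^{1-\varepsilon}$, and a Boolean circuit of size polynomial in $n$ and $d$ that approximates $\log f$ within $d^{-2}$ at the binary points where $f>0$. Then $\PS$ equals the polynomial hierarchy.
\end{itemize}
\end{corollary}

Part (iii) covers tent functions with polynomially many poles and heights of polynomial bit size, since these are evaluated by linear programming. So the representation on which \cite{CSS} and \cite{ADSSV} rest has no counterpart here, unless the hierarchy collapses.

The proof passes through the problem of extending a partial set function to a submodular one. Seshadhri and Vondr\'ak \cite{SV} showed that minimal obstructions to such an extension can be exponentially large. Bhaskar and Kumar \cite{BK} solved special cases and left the complexity open. Hannula \cite{Hannula} proved $\mathsf{coNP}$-completeness for linear inequalities over the smaller cone of normal polymatroids. Hardness of an exact extension problem would not suffice for us. A likelihood that is known only approximately cannot detect a tiny violation, so we need instances that are either extendable or far from extendable.

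We use several ideas from elsewhere. Absorbing an arbitrary bounded perturbation into a strictly submodular function is a device familiar from \cite{Csirmaz,BK}. Certifying the value of a stochastic game by a martingale is the duality of \cite{BSS}. Placing an exponentially large convex program in $\PS$ by a first-order method with few iterations follows the pattern of \cite{JJUW}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:binary} writes the binary MLE as a problem about set functions. Section~\ref{sec:pairs} encodes a game in the values of a polymatroid on pairs. Section~\ref{sec:samples} turns these values into a sample and proves Theorem~\ref{thm:main}(a). Section~\ref{sec:alg} gives the algorithm for part (b), and Section~\ref{sec:disc} lists remaining questions. The longer proofs are in the appendices.

\section{The MLE for binary samples}\label{sec:binary}

We identify points of $\{0,1\}^d$ with subsets of $[d]$. Let $X$ be a nondegenerate binary sample, let $\cL$ be the lattice that it generates under union and intersection, and put $P=\mathrm{conv}(\cL)$. Then $\cL$ is the lattice of order ideals of a poset on $[d]$, and $P$ is the corresponding order polytope. The maximal chains of $\cL$ triangulate $P$ into simplices of volume $1/d!$ \cite{Stanley}.

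For $F:\cL\to\R$ we write $\osc F=\max F-\min F$ and
\[
\Delta_F(S,T)=F(S\cup T)+F(S\cap T)-F(S)-F(T).
\]
The function $F$ is \emph{submodular} if $\Delta_F\le0$. Its \emph{Lov\'asz extension} is
\[
\widehat F(x)=\int_0^1F(\{i:x_i>t\})\,dt,\qquad x\in P.
\]
This is the function that interpolates $F$ affinely on each simplex. Its partial derivatives are differences of values of $F$. If $F$ is submodular, then $\widehat F$ is convex and $L^\natural$-convex on $P$; see \cite{Lovasz} and \cite[Chapters 4 and 7]{Murota}. The density $f_F$ proportional to $e^{-\widehat F}$ on $P$ is then log-concave and LLC, and $\ell(f_F)=-J(F)$, where
\[
J(F)=\E_XF+\log\int_Pe^{-\widehat F(x)}dx,\qquad \E_XF=\frac1n\sum_{k=1}^nF(X_k).
\]
The functional $J$ is convex, and $|J(F+G)-J(F)|\le\osc G$.

\begin{proposition}\label{prop:binary}
Let $X$ be a nondegenerate binary sample.
\begin{itemize}
\item[(a)] Both $L_{\mtp}(X)$ and $L_{\LLC}(X)$ equal $-\min\{J(F):F\text{ submodular}\}$. Every MLE agrees almost everywhere with $f_F$ for a minimizer $F$.
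\item[(b)] We have $0\le L(X)\le1+d\log(nd^3)$. There is a polynomial $M=M(n,d)$ such that $\osc F\le M$ for all submodular $F$ with $J(F)\le d$.
\item[(c)] Let $\|X_k'-X_k\|_\infty\le\delta\le1/(4d)$ for all $k$. Then $L_{\mtp}(X')\le L(X)+4d^2\delta$. If $\cL$ consists of all subsets and $F$ is submodular, then $L_{\LLC}(X')\ge-J(F)-2d\delta(1+\osc F)$.
\end{itemize}
\end{proposition}

Part (a) is essentially \cite[Theorems 3.3 and 3.4]{RSTU}. All three parts are proved in Appendix~\ref{app:binary}.

To bound $L(X)$ from above we use Jensen's inequality in the following form. If $g$ is a density on $P$ with finite differential entropy $\Ent(g)$, then
\begin{equation}\label{eq:gibbs}
\log\int_Pe^{-\widehat F}\,\ge\,\Ent(g)-\E_g\widehat F\qquad\text{for every }F:\cL\to\R.
\end{equation}
Hence $L(X)\le-\Ent(g)$ whenever $\E_g\widehat F\le\E_XF$ for all submodular $F$.

\section{Polymatroids with prescribed values on pairs}\label{sec:pairs}

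A \emph{polymatroid} on a finite set $N$ is a nondecreasing submodular function $H$ on the subsets of $N$ with $H(\emptyset)=0$. Let $\cP$ be the family of subsets of $N$ of size one or two.

\begin{theorem}\label{thm:pairs}
Given $N$ and positive integers $b(S)$, $S\in\cP$, written in unary, it is $\PS$-hard to distinguish between the following cases.
\begin{itemize}
\item[(Y)] Some polymatroid on $N$ agrees with $b$ on $\cP$.
\item[(N)] Every polymatroid $H$ on $N$ satisfies $\max_{S\in\cP}|H(S)-b(S)|\ge1$.
\end{itemize}
\end{theorem}

We describe the reduction here and verify it in Appendix~\ref{app:pairs}.

\subsection{Games against nature}

A \emph{game} is a formula $\varphi$ in conjunctive normal form in variables $\xi_1,\dots,\xi_m$, each of which is declared a \emph{choice} or a \emph{coin} \cite{Papa}. The variables are set in order. Coins are independent fair bits, and choices are made by a player who sees the past and wants to satisfy $\varphi$. For an assignment $\sigma$ of an initial segment of the variables, $\val(\sigma)$ is the optimal probability of success from $\sigma$. The \emph{value} of the game is $\val(\emptyset)$.

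\begin{theorem}[Shamir \cite{Shamir}]\label{thm:shamir}
It is $\PS$-hard to distinguish games of value $1$ from games of value at most $1/2$.
\end{theorem}

This is $\mathsf{IP}=\PS$ with public coins and perfect completeness. The verifier's final computation is expressed in conjunctive normal form by means of additional choice variables. After adding dummy variables, we may assume that $\xi_1$ and $\xi_2$ are choices and that there is at least one coin. In particular $m\ge3$.

For a coin $t$, a prefix $\sigma\in\{0,1\}^{t-1}$ and a full assignment $\alpha$, put
\[
D_t(\sigma)=\val(\sigma1)-\val(\sigma0),\qquad D(\alpha)=\sum_{t\text{ coin}}(2\alpha_t-1)\,D_t(\alpha_{<t}).
\]
Along $\alpha$, a choice never increases $\val$, and coin $t$ changes it by $(2\alpha_t-1)D_t(\alpha_{<t})/2$. Therefore
\begin{equation}\label{eq:mart}
1\le D(\alpha)\le m\quad\text{for all satisfying $\alpha$, if the value is at most }1/2.
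\end{equation}

\subsection{A switching network}

Let $\Lambda=[m]\times\{0,1\}$ be the set of literals, and let $\bar a$ be the negation of $a\in\Lambda$. A \emph{context} is any subset $s\subseteq\Lambda$. We identify a partial assignment with the set of its literals. The contexts
\[
\emptyset,\qquad\{a\},\qquad\Gamma_a=\Lambda\setminus\{\bar a\},\qquad\Lambda\qquad(a\in\Lambda)
\]
are called \emph{special}. None of them contains exactly one literal of each of $\xi_1$ and $\xi_2$.

We build a simple graph from the following parts. A \emph{gate} with label $a$ is a path of two edges with a private middle vertex. Its edges are \emph{open} at $s$ if $a\in s$ and $\bar a\notin s$. A \emph{test} of a set of literals consists of parallel gates, one for each literal in the set. The test of a variable is the test of its two literals. All other edges are directed \emph{arcs}, and these are always open.

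The \emph{bridge} of coin $t$ has an entry, an exit, three vertices $p_t,q_t,r_t$, and the following connections:
\begin{itemize}
\item an arc $A_t^1$ from $p_t$ to $q_t$, and an arc $A_t^0$ from $q_t$ to $r_t$;
\item gates with label $(t,1)$ from the entry to $p_t$ and from $q_t$ to the exit;
\item gates with label $(t,0)$ from the entry to $q_t$ and from $r_t$ to the exit;
\item the tests of $\xi_1,\dots,\xi_{t-1}$, joined in series from $p_t$ to $r_t$.
\end{itemize}
The network has two branches from a vertex $o$ to a vertex $o'$. The first consists of all bridges in series. The second consists of an arc $Z$, followed in series by the tests of all variables and of all clauses. Let $V$ be the vertex set, and orient the edges of the gates arbitrarily.

Each arc $e$ receives a \emph{tension} $x_e(s)$ at each context $s$:
\begin{align*}
x_{A_t^c}(s)&=\begin{cases}-1&\text{if $s$ contains both literals of some $\xi_i$, $i<t$},\\ (2c-1)D_t(\sigma)&\text{if $s$ restricts to an assignment $\sigma$ of $\xi_1,\dots,\xi_{t-1}$},\\ 1&\text{otherwise},\end{cases}\\
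x_Z(s)&=\begin{cases}1&\text{if $s$ contains both literals of some variable},\\ D(\alpha)&\text{if $s$ is a satisfying assignment $\alpha$},\\ m&\text{otherwise}.\end{cases}
\end{align*}
If the value is at most $1/2$, then all tensions are nonincreasing in $s$, by \eqref{eq:mart}.

\begin{lemma}\label{lem:potential}
For every context $s$ there is $h_s:V\to[-3m,3m]$ such that $h_s(v)-h_s(u)=x_e(s)$ for each arc $e=(u,v)$, and $h_s(u)=h_s(v)$ for each open edge $(u,v)$ of a gate. For special $s$, an integer-valued $h_s$ can be computed in polynomial time.
\end{lemma}

\begin{example}
Let $\xi_3$ be the only coin. If $\varphi=\xi_3$, then the value is $1/2$, and at every prefix $\sigma\in\{0,1\}^2$ the arcs $A_3^1$ and $A_3^0$ have tensions $1$ and $-1$. Now let $\varphi=\xi_3\vee\bar\xi_3$, so that the value is $1$. No nonincreasing tensions with $x_Z(\Lambda)=1$ admit potentials $h_s$ at all contexts. Indeed, comparing the two branches at $\sigma c$ gives $x_{A_3^c}(\sigma)\ge x_{A_3^c}(\sigma c)=x_Z(\sigma c)\ge1$ for both $c$. But the cycle through $p_3,q_3,r_3$ gives $x_{A_3^0}(\sigma)+x_{A_3^1}(\sigma)=0$.
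\end{example}

\subsection{The polymatroid}

For an arc $e$ put $y_e(s)=0$. For an edge $e=(u,v)$ of a gate with label $a$, put
\[
y_e(s)=\begin{cases}12m(2m-|s|)&\text{if }a,\bar a\notin s,\\ 0&\text{if $e$ is open at $s$},\\ -12m|s|&\text{if }\bar a\in s,\end{cases}
\qquad x_e(s)=y_e(s)+h_s(v)-h_s(u).
\]
Then $h_s(u)+x_e(s)=h_s(v)+y_e(s)$ for every edge $e=(u,v)$. For $Y\subseteq V$ define
\[
G(s,Y)=\begin{cases}h_s(u)&\text{if }Y=\{u\},\\ h_s(v)+y_e(s)&\text{if $Y=\{u,v\}$ for an edge $e=(u,v)$},\\ 0&\text{otherwise}.\end{cases}
\]
We have $|G|\le K:=27m^2$. Let $\psi(Y)=1$ if $Y$ is an edge, and $\psi(Y)=|Y|$ otherwise. On the subsets of $\Lambda\cup V$ we set
\begin{equation}\label{eq:H0}
H_0(s\cup Y)=G(s,Y)-K_1|s|\,\psi(Y)-K_2\bigl(|s|^2+|Y|^2\bigr)+K_3\bigl(|s|+|Y|\bigr),
\end{equation}
where $K_1=4K$, $K_2=2K+2mK_1$ and $K_3=1+2K+2(K_1+K_2)|\Lambda\cup V|$.

Finally, let $N$ be the following family of subsets of $\Lambda\cup V$: all singletons, all edges, all $\Gamma_a$, and $\Lambda$. For $S\in\cP$ let $b_0(S)$ be the value of $H_0$ on the union of the members of $S$. If this union meets $V$, then its intersection with $\Lambda$ is special; otherwise $G=0$. Hence $b_0$ is computable in polynomial time, without solving the game. Its values are positive integers of polynomial magnitude.

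\begin{proposition}\label{prop:game}
If the value of the game is at most $1/2$, then $b_0$ extends to a polymatroid on $N$. If the value is $1$, then every polymatroid on $N$ differs from $b_0$ by at least $1/(16m^2k)$ somewhere on $\cP$, where $k$ is the number of edges of the network.
\end{proposition}

Theorem~\ref{thm:pairs} follows on taking $b=16m^2k\,b_0$, since $\PS$ is closed under complement.

\section{From polymatroids to samples}\label{sec:samples}

Fix an instance $(N,b)$ of Theorem~\ref{thm:pairs} with $q=|N|\ge3$. Put
\[
B=\max(q,\,\max b,\,1000),\qquad p=B^{-11},\qquad\lambda=B^{-29}.
\]
Suppose that a polymatroid $H$ extends $b$, and consider the density on $\R^N$ proportional to $e^{-U_H}$, where
\[
U_H(u)=p\sum_{l\in N}\max(-u_l,0)+\int_0^\infty H(\{l:u_l>t\})\,dt.
\]
Since $p$ is small, this density rarely has more than two positive coordinates. It is therefore almost determined by $b$. We construct a sample for which it is nearly optimal. If $b$ is far from all polymatroids, then no admissible density will fit that sample equally well.

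A \emph{pattern} $\pi$ is a sequence of at most two distinct elements of $N$. Its \emph{cone} consists of the vectors $u$ whose positive coordinates are those listed in $\pi$, in decreasing order. A \emph{slot} is a set $S\in\cP$ or a symbol $l^-$ with $l\in N$. There are at most $B^2$ slots. A pattern \emph{uses} $q$ slots, namely its nonempty initial segments and the symbols $l^-$ with $l\notin\pi$.

Each slot used by $\pi$ has a \emph{gap}, which is a linear function on the cone of $\pi$. The gap of $l^-$ is $-u_l$. For $\pi=(i)$ the gap of $\{i\}$ is $u_i$. For $\pi=(i,j)$ the gaps of $\{i\}$ and $\{i,j\}$ are $u_i-u_j$ and $u_j$. The gaps identify each cone with an orthant and preserve volume.

Give the slots the rates $\theta_S=b(S)$ and $\theta_{l^-}=p$, and define
\[
W(\pi)=\frac{p^q}{\prod_{\kappa\text{ used by }\pi}\theta_\kappa},\qquad W=\sum_\pi W(\pi),\qquad \omega_\kappa=\sum_{\pi\text{ uses }\kappa}\frac{W(\pi)}{W}.
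\]
Then $1\le W\le1+qp+(qp)^2\le2$, and
\begin{equation}\label{eq:omega}
\sum_\kappa\omega_\kappa=q,\qquad \frac{p^2}{2B^2}\le\omega_\kappa\le1.
\end{equation}
Let $w_\kappa$ be $\omega_\kappa/\theta_\kappa$, rounded up to a multiple of $B^{-33}$.

Fix a positive integer $R$. The coordinates of our sample are indexed by a set $\Omega$, which consists of one element $z$ and $R$ disjoint copies $N_1,\dots,N_R$ of $N$. We write $S_j$ and $l_j$ for the copies of $S\subseteq N$ and $l\in N$ in $N_j$. Put
\[
d=Rq+1,\qquad \beta=RB^{45},\qquad n=2RB^{78}.
\]
For each $j\in[R]$ and each slot $\kappa$, the sample contains $nw_\kappa/\beta=2B^{33}w_\kappa$ copies of one point. That point is $S_j$ if $\kappa=S$, and it is $\Omega\setminus\{l_j\}$ if $\kappa=l^-$. This accounts for fewer than $n/2$ points. We add copies of $\emptyset$ and $\Omega$ so that there are $n$ points, exactly half of which contain $z$. The resulting sample $X$ is nondegenerate, and it generates all subsets of $\Omega$.

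\begin{proposition}\label{prop:gap}
Put $T=\log W-q\log p+q$ and $\tau=R(q\log\beta-T)$. Then
\[
L(X)\ge\tau-\tfrac1{10}R\lambda\ \text{ in case (Y)},\qquad L(X)\le\tau-\tfrac9{10}R\lambda\ \text{ in case (N)}.
\]
If $\|X_k'-X_k\|_\infty\le n^{-2}$ for all $k$, then $L_{\LLC}(X')\ge\tau-\frac15R\lambda$ in case (Y), and $L_{\mtp}(X')\le\tau-\frac45R\lambda$ in case (N).
\end{proposition}

The proof is given in Appendix~\ref{app:gap}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $R=B^{\lceil100/\varepsilon\rceil}$. The sample is constructed in polynomial time, because $b$ is written in unary. Since $R\le d\le2RB$ and $R^\varepsilon\ge B^{100}$, we have
\[
n\le RB^{79}\le d^{1+\varepsilon},\qquad 1\le d^{1-\varepsilon}\le2RB^{-99}\le R\lambda/100.
\]
The number $\tau$ can be computed within $1$ in polynomial time. As $L_{\LLC}\le L_{\mtp}$, comparing an approximation of either value with $\tau-R\lambda/2$ distinguishes (Y) from (N). This works for $X$ and for every $X'$. Now apply Theorem~\ref{thm:pairs}.
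\end{proof}

\section{An algorithm in polynomial space}\label{sec:alg}

A conditional gradient method for the MLE was proposed in \cite{RSTU}. We use a variant in which submodularity is enforced by a penalty. The linear subproblems then split over the elements of $\cL$, and the number of iterations does not depend on the size of $\cL$.

\begin{lemma}\label{lem:repair}
If $F:\cL\to\R$ satisfies $\Delta_F\le v$, then $J(F)+vd^2/2\ge-L(X)$.
\end{lemma}

\begin{proof}
Comparable pairs have $\Delta_F=0$, so $v\ge0$. For $Q(S)=|S|^2$ we have $\Delta_Q(S,T)=2|S\setminus T||T\setminus S|$, which is at least $2$ for incomparable pairs. Hence $F-vQ/2$ is submodular. Since $\osc(vQ/2)=vd^2/2$, the claim follows from Proposition~\ref{prop:binary}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\gamma=2d^3/\delta$, and consider the convex function
\[
\Psi(F)=J(F)+\frac{d^2}{\gamma}\log\sum_{S,T\in\cL}e^{\gamma\Delta_F(S,T)}
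\]
on the cube $[0,M]^{\cL}$, with $M$ as in Proposition~\ref{prop:binary}(b). The second term lies between $d^2\max\Delta_F$ and $d^2\max\Delta_F+\delta$. By Lemma~\ref{lem:repair}, $\Psi\ge-L(X)$. The cube contains a submodular minimizer of $J$, so $\Psi^*=\min\Psi$ is at most $-L(X)+\delta$.

The second derivative of $\Psi$ in a direction $G$ is the sum of a variance of $\widehat G$ and $d^2\gamma$ times a variance of $\Delta_G$. If $G$ is a difference of two points of the cube, this is at most $C=(1+16d^2\gamma)M^2$.

Start with $F_0=0$. Given $F_k$, compute each partial derivative $\partial\Psi/\partial F(S)$ at $F_k$ within $\delta2^{-d}/M$ by a fixed deterministic procedure. Put $G_k(S)=M$ if the result is negative, and $G_k(S)=0$ otherwise. Set
\[
F_{k+1}=(1-s_k)F_k+s_kG_k,\qquad s_k=2/(k+2).
\]
The point $G_k$ minimizes the linearization of $\Psi$ at $F_k$ over the cube, up to an error $\delta$. As in the usual analysis \cite{Jaggi}, this gives
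\[
\Psi(F_{k+1})-\Psi^*\le(1-s_k)\bigl(\Psi(F_k)-\Psi^*\bigr)+s_k\delta+s_k^2C/2.
\]
By induction, $\Psi(F_k)-\Psi^*\le\delta+2C/(k+2)$ for $k\ge1$. So polynomially many steps give $-L(X)$ within $3\delta$.

The vectors $F_k$ are never stored. Membership in $\cL$ and in $P$ is decidable in polynomial time. The value of $\Psi$ and its partial derivatives are formed from sums of at most $4^d$ terms and from integrals over $P$ of Lipschitz functions. All these sums and integrals, including those in denominators, are at most exponentially large, and the denominators are at least exponentially small. Given access to the entries of $F_k$, we can therefore compute them to polynomially many bits in polynomial space, using Riemann sums for the integrals. Each entry $F_k(S)$ is a rational combination of $G_0(S),\dots,G_{k-1}(S)$ with coefficients of polynomial bit size. We recompute entries recursively whenever they are needed. The recursion has polynomial depth, and each level uses polynomial space. Replacing $\delta$ by $\delta/4$ finishes the proof.
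\end{proof}

\section{Discussion}\label{sec:disc}

Adding total positivity to log-concavity makes the MLE exist with very few samples. We have shown that it also turns a polynomial time problem into a $\PS$-hard one. For binary samples the approximation problem is $\PS$-complete, and this does not change as the permitted error ranges from an inverse polynomial to $d^{1-\varepsilon}$. The LLC constraint gives no relief, even though its MLE is given by a finite convex program for all rational samples \cite{RSTU}.

Our results concern the worst case in growing dimension. They do not address samples drawn from a fixed log-concave $\mtp$ density, estimators other than the MLE, or submodels with pairwise interactions. We made no effort to reduce the exponents in Section~\ref{sec:samples}. The upper bound in Theorem~\ref{thm:main}(b) is proved only for binary samples, and we do not know whether $L_{\mtp}$ can be approximated in polynomial space for all rational samples.

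\appendix

\section{Proof of Proposition~\ref{prop:binary}}\label{app:binary}

We begin with a lower bound on $J$. Let $F$ be submodular, normalized by $\min F=0$, and put $D=\osc F$. Then $F(S\cap T)$ and $F(S\cup T)$ are both at most $F(S)+F(T)$. Every element of $\cL$ is a union of at most $d$ intersections of sample points, so $D\le nd\,\E_XF$.

Take a maximal chain through a minimizer of $F$, and shrink its simplex towards that vertex by the factor $1/(D+1)$. On the shrunken simplex $\widehat F\le1$. Hence
\[
J(F)\ge\frac{D}{nd}-1-d\log\bigl(d(D+1)\bigr).
\]
The right side is smallest at $D+1=nd^2$, where it is at least $-1-d\log(nd^3)$. It exceeds $d$ once $D$ exceeds a suitable polynomial $M(n,d)$. Also $J(0)=\log\mathrm{vol}(P)\le0$. Thus $J$ attains its minimum $J^*$ over the submodular functions, and (b) will follow from (a). The densities $f_F$ show that $L_{\mtp}(X)\ge L_{\LLC}(X)\ge-J^*$.

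Next let $X'$ be as in (c), and let $f$ be a log-concave $\mtp$ density that is positive on $X'$. Define
\[
F(S)=\inf\{-\log f(x):\|x-\one_S\|_\infty\le\delta\}.
\]
Log-concave densities are bounded, so $F>-\infty$. If $x$ and $y$ are within $\delta$ of $\one_S$ and $\one_T$, then $x\wedge y$ and $x\vee y$ are within $\delta$ of $\one_{S\cap T}$ and $\one_{S\cup T}$. Hence $F$ is submodular. It is finite on the sample, and therefore on $\cL$. The average log-likelihood of $f$ on $X'$ is at most $-\E_XF$.

Given $\eta>0$, choose for each $S\in\cL$ a point $\zeta(S)$ within $\delta$ of $\one_S$ with $-\log f(\zeta(S))\le F(S)+\eta$. Let $\widehat\zeta:P\to\R^d$ be the coordinatewise Lov\'asz extension of $\zeta$. By log-concavity, $f(\widehat\zeta(x))\ge e^{-\widehat F(x)-\eta}$.

All entries of the Jacobian matrix of $\widehat\zeta-\mathrm{id}$ are at most $2\delta$ in absolute value. Since $P$ is convex and $2d\delta\le1/2$, the map $\widehat\zeta$ is injective. Its Jacobian determinant is at least $(1-2d\delta)^d\ge e^{-4d^2\delta}$. Changing variables and letting $\eta\to0$ gives
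\[
1=\int f\ \ge\ e^{-4d^2\delta}\int_Pe^{-\widehat F}.
\]
So the average log-likelihood of $f$ on $X'$ is at most $-J(F)+4d^2\delta\le-J^*+4d^2\delta$. For $\delta=0$ this gives the equality in (a), and for general $\delta$ it gives the first claim in (c). When $\delta=0$ we have $f\ge e^{-\widehat F}$ on $P$. If $f$ is an MLE, then $F$ minimizes $J$ and $\int_Pe^{-\widehat F}=1$, so $f=f_F$ almost everywhere.

For the second claim in (c), use the log-concave LLC density
\[
x\mapsto(1+2\delta)^{-d}f_F\Bigl(\frac{x+\delta\one}{1+2\delta}\Bigr).
\]
The point $(X_k'+\delta\one)/(1+2\delta)$ lies in $P=[0,1]^d$, within $2\delta$ of $X_k$. It remains to note that $\widehat F$ is Lipschitz for the $\ell_\infty$-norm with constant $d\osc F$. \qed

\section{Proofs of results in Section~\ref{sec:pairs}}\label{app:pairs}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
The network is a ring of pieces that meet only in their end vertices: the bridges, the arc $Z$, and the tests of the second branch. We need the prescribed differences to sum to zero around each cycle of open edges. This is clear for cycles inside a test.

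In the bridge of coin $t$, the labels $(t,0)$ and $(t,1)$ are never open together. So the entry and the exit are each attached by at most one open gate. Any other cycle in the bridge consists of $A_t^1$, $A_t^0$ and a path through the tests from $r_t$ to $p_t$. It is open only if $s$ restricts to an assignment $\sigma$ of $\xi_1,\dots,\xi_{t-1}$, and then its sum is $D_t(\sigma)-D_t(\sigma)=0$. Thus every piece admits a potential.

If some test in the second branch has no open gate, then the ring is cut, and these potentials can be glued. Otherwise $s$ is a satisfying assignment $\alpha$. The bridge of coin $t$ then contributes $x_{A_t^{\alpha_t}}(\alpha)$, and both branches have total difference $D(\alpha)$.

Normalize $h_s$ to vanish at the first vertex of each connected component of the graph of open edges. Then $|h_s|$ is at most the sum of the absolute tensions, which is at most $3m$. At special contexts the tensions are integers that do not involve $\val$, so $h_s$ is found by a graph search.
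\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game} when the value is at most $1/2$]
We first check that $x_e$ and $y_e$ are nonincreasing in $s$ for every edge. For arcs this was noted in Section~\ref{sec:pairs}. Let $e$ belong to a gate, and add one literal to $s$. If $e$ is open before and after, then $x_e=y_e=0$ both times. Otherwise $y_e$ drops by at least $12m$. The difference $h_s(v)-h_s(u)$ changes by at most $12m$, so $x_e$ does not increase.

To prove that $H_0$ is submodular, it suffices to show that its second difference in any two distinct elements is nonpositive. The term $G$ contributes at most $4K$ to any second difference. There are three cases.
\begin{itemize}
\item \emph{Two literals.} The other terms of \eqref{eq:H0} contribute $-2K_2\le-4K$.
\item \emph{Two vertices.} The function $\psi$ is $|Y|$ minus an indicator, and $|s|\le2m$. So the other terms contribute at most $4mK_1-2K_2=-4K$.
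\item \emph{A literal and a vertex $v\notin Y$.} The other terms contribute $-K_1(\psi(Y\cup\{v\})-\psi(Y))$. This is at most $-4K$, unless $Y\cup\{v\}$ is an edge $e$, in which case it is zero. But then $G(s,Y\cup\{v\})-G(s,Y)$ is $x_e(s)$ or $y_e(s)$, so the contribution of $G$ is nonpositive.
\end{itemize}
The choice of $K_3$ makes all first differences positive, and $H_0(\emptyset)=0$. So $H_0$ is a polymatroid. Evaluating it on unions of members of $N$ gives a polymatroid on $N$ that extends $b_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:game} when the value is $1$]
Let $H$ be a polymatroid on $N$, and put $\delta=\max_\cP|H-b_0|$. We separate the parts of a union by commas, and write $H(A\mid A')=H(A,A')-H(A')$. This quantity is nonnegative, subadditive in $A$, and nonincreasing in $A'$. Inside $H$, a variable context $s$ stands for the set of its literals. An edge $e$, and a context $\Gamma\in\{\Gamma_a,\Lambda\}$, stand for single elements of $N$.

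If $u$ is an endpoint of $e$, then $b_0(u,e)=b_0(e)$. If $a\in\Gamma$, then $b_0(a,\Gamma)=b_0(\Gamma)$. Hence
\begin{equation}\label{eq:span}
H(u\mid e)\le2\delta,\qquad H(s\mid\Gamma)\le4m\delta\quad\text{for }s\subseteq\Gamma.
\end{equation}
Put $K_4=K_3-3K_2$. For an edge $e=(u,v)$ define
\[
\tilde h_s(u)=H(s,u),\qquad\tilde x_e(s)=H(e\mid s,u)-K_4,\qquad\tilde y_e(s)=H(e\mid s,v)-K_4.
\]
Both $\tilde x_e$ and $\tilde y_e$ are nonincreasing in $s$. By \eqref{eq:span}, the numbers $H(s,u,e)$ and $H(s,v,e)$ both lie between $H(s,e)$ and $H(s,e)+2\delta$. Therefore
\begin{equation}\label{eq:diff}
\bigl|\tilde h_s(v)-\tilde h_s(u)-\tilde x_e(s)+\tilde y_e(s)\bigr|\le2\delta.
\end{equation}

By \eqref{eq:H0}, $b_0(s_0,e)-b_0(s_0,u)=x_e(s_0)+K_4$ for every special context $s_0$. Now let $s_0\subseteq s\subseteq\Gamma$, where $s_0$ is empty or a single literal. Using \eqref{eq:span},
\begin{align*}
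H(e\mid s,u)&\le H(e\mid s_0,u)\le H(s_0,e)-H(s_0,u)+2\delta,\\
H(e\mid s,u)&\ge H(e\mid s,\Gamma,u)\ge H(e\mid\Gamma,u)-H(s\mid\Gamma)\ge H(\Gamma,e)-H(\Gamma,u)-4m\delta.
\end{align*}
The right sides involve only sets in $\cP$. We conclude that
\begin{equation}\label{eq:sandwich}
x_e(\Gamma)-(4m+2)\delta\ \le\ \tilde x_e(s)\ \le\ x_e(s_0)+4\delta,
\end{equation}
and the same holds with $y$ in place of $x$.

Put $\eta=8m\delta$. For an edge of a gate with label $a$ that is open at $s$, apply \eqref{eq:sandwich} with $s_0=\{a\}$ and $\Gamma=\Gamma_a$. At these two contexts $x_e=y_e=0$. For an arc, apply it with $s_0=\emptyset$ and $\Gamma=\Lambda$. Together with \eqref{eq:diff} this gives:
\begin{itemize}
\item $|\tilde h_s(v)-\tilde h_s(u)|\le\eta$ for each open edge $(u,v)$ of a gate;
\item $|\tilde h_s(v)-\tilde h_s(u)-\tilde x_e(s)|\le\eta$ for each arc $e=(u,v)$;
\item $\tilde x_Z(s)\ge1-\eta$ for every context $s$.
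\end{itemize}

Let $t$ be a coin and $\sigma\in\{0,1\}^{t-1}$. At the context $\sigma$ there is an open path through the tests from $p_t$ to $r_t$. Summing around the resulting cycle, which has at most $k$ edges, gives
\begin{equation}\label{eq:small}
\tilde x_{A_t^0}(\sigma)+\tilde x_{A_t^1}(\sigma)\le k\eta.
\end{equation}
At a satisfying assignment $\alpha$, both branches contain open paths from $o$ to $o'$. Comparing them, and using monotonicity, gives
\begin{equation}\label{eq:large}
\sum_{t\text{ coin}}\tilde x_{A_t^{\alpha_t}}(\alpha_{<t})\ \ge\ \sum_{t\text{ coin}}\tilde x_{A_t^{\alpha_t}}(\alpha)\ \ge\ 1-(k+1)\eta.
\end{equation}

Let $\alpha$ be the random outcome of a strategy that wins with probability one. Then \eqref{eq:large} always holds. Each coin $\alpha_t$ is independent of $\alpha_{<t}$, so by \eqref{eq:small} the left side of \eqref{eq:large} has expectation at most $mk\eta/2$. Thus $1\le(mk/2+k+1)\eta\le2mk\eta=16m^2k\delta$.
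\end{proof}

\section{Proof of Proposition~\ref{prop:gap}}\label{app:gap}

For a function $F$ on the subsets of $\Omega$ and $j\in[R]$, put
\[
\theta^j_S(F)=F(S_j)-F(\emptyset)\quad(S\subseteq N),\qquad\theta^j_{l^-}(F)=F(\Omega\setminus\{l_j\})-F(\Omega)\quad(l\in N).
\]
By the construction of the sample,
\begin{equation}\label{eq:mean}
\E_XF=\frac{F(\emptyset)+F(\Omega)}2+\frac1\beta\sum_{j=1}^R\sum_\kappa w_\kappa\,\theta^j_\kappa(F).
\end{equation}

\medskip\noindent\textbf{Case (Y).}
Let $H$ be a polymatroid that extends $b$. Define
\[
F_H(A)=\begin{cases}\beta\sum_{j=1}^RH(\{l:l_j\in A\})&\text{if }z\notin A,\\ \beta p\,|\Omega\setminus A|&\text{if }z\in A.\end{cases}
\]
This function is submodular on the sets that avoid $z$ and modular on the sets that contain $z$. Adding an element $l_j$ changes it by a nonnegative amount in the first case, and by $-\beta p$ in the second. So $F_H$ is submodular.

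We have $F_H(\emptyset)=F_H(\Omega)=0$ and $\theta^j_\kappa(F_H)=\beta\theta_\kappa$. By \eqref{eq:omega} and \eqref{eq:mean},
\begin{equation}\label{eq:Ymean}
\E_XF_H=R\sum_\kappa w_\kappa\theta_\kappa\le R\bigl(q+B^2\cdot B\cdot B^{-33}\bigr)=R(q+\lambda/B).
\end{equation}

Let $x^j$ denote the coordinates of $x$ in $N_j$. On the unit cube, $\widehat F_H(x)=\beta\sum_jU_H(x^j-x_z\one)$. To integrate $e^{-U_H}$, split $\R^N$ according to the decreasing sequence $(i_1,\dots,i_r)$ of positive coordinates. This gives
\[
\int_{\R^N}e^{-U_H}=p^{-q}\sum_{(i_1,\dots,i_r)}\ \prod_{s=1}^r\frac{p}{H(\{i_1,\dots,i_s\})}\ \le\ p^{-q}\bigl(W+2(qp)^3\bigr),
\]
because $H\ge1$ on nonempty sets. Now $2(qp)^3\le2\lambda/B$ and $W\ge1$. Integrating each $x^j$ over $\R^N$, and then $x_z$ over $[0,1]$, we obtain
\begin{equation}\label{eq:Yint}
\log\int_{[0,1]^d}e^{-\widehat F_H}\le R\bigl(T-q-q\log\beta+2\lambda/B\bigr)=-\tau-Rq+2R\lambda/B.
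\end{equation}
Adding \eqref{eq:Ymean} and \eqref{eq:Yint} yields $L(X)\ge-J(F_H)\ge\tau-3R\lambda/B$.

\medskip\noindent\textbf{Case (N).}
The restrictions of polymatroids to $\cP$ form a convex cone at $\ell_\infty$-distance at least $1$ from $b$. By separation, there are real numbers $c_S$ with
\begin{equation}\label{eq:sep}
\sum_{S\in\cP}|c_S|\le1,\qquad\sum_{S\in\cP}c_Sb(S)\ge1,\qquad\sum_{S\in\cP}c_SH(S)\le0\ \text{ for all polymatroids }H.
\end{equation}
Put $c_{l^-}=\sum_{S\ni l}c_S$, so that $|c_{l^-}|\le1$ and $\sum_l|c_{l^-}|\le2$. For every slot put $v_\kappa=w_\kappa+\lambda c_\kappa$.

Let $F$ be submodular. The function $S\mapsto\theta^j_S(F)+\sum_{l\in S}\theta^j_{l^-}(F)$ is submodular and vanishes at $\emptyset$. It is nondecreasing, because adding $l_j$ to any set that lacks it changes $F$ by at least $F(\Omega)-F(\Omega\setminus\{l_j\})$. So it is a polymatroid, and \eqref{eq:sep} gives
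\begin{equation}\label{eq:vw}
\sum_\kappa v_\kappa\theta^j_\kappa(F)\le\sum_\kappa w_\kappa\theta^j_\kappa(F).
\end{equation}

Define $r_\kappa$ by $\theta_\kappa v_\kappa=\omega_\kappa(1+r_\kappa)$. Then $|\omega_\kappa r_\kappa|\le B(B^{-33}+\lambda)\le2B\lambda$, and so $|r_\kappa|\le4B^{-4}$ by \eqref{eq:omega}. In particular $v_\kappa>0$. Since the $w_\kappa$ were rounded up,
\begin{equation}\label{eq:r}
\sum_\kappa\omega_\kappa r_\kappa\ge\lambda\sum_\kappa\theta_\kappa c_\kappa\ge\lambda(1-2p),\qquad\sum_\kappa\omega_\kappa r_\kappa^2\le B^2\cdot2B\lambda\cdot4B^{-4}=8\lambda/B.
\end{equation}

We now construct a test density for \eqref{eq:gibbs}. Condition a standard exponential variable to be at most $B$, and let $\mu\ge1/2$ be the resulting mean. Divide by $\mu$ to obtain a variable $\zeta$. Then $\E\zeta=1$, $0\le\zeta\le2B$, and
\[
\Ent(\zeta)=\log(1-e^{-B})+\mu-\log\mu\ge1-2e^{-B}.
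\]
Draw $u\in\R^N$ as follows. Choose a pattern $\pi$ with probability $W(\pi)/W$. For each slot $\kappa$ that it uses, let the gap be $v_\kappa/\omega_\kappa$ times an independent copy of $\zeta$. If unused slots are given gap zero, then the gap of $\kappa$ has expectation $v_\kappa$. Each gap is at most $3B/\theta_\kappa$, so $\|u\|_\infty\le3B^{12}$.

The pattern has entropy $\log W-q\log p+\sum_\kappa\omega_\kappa\log\theta_\kappa$, and distinct patterns have disjoint cones. Using $\log(1+r)\ge r-r^2$ for $|r|\le1/2$, together with \eqref{eq:r}, we find
\[
\Ent(u)=\log W-q\log p+\sum_\kappa\omega_\kappa\log(1+r_\kappa)+q\Ent(\zeta)\ \ge\ T+\lambda(1-10/B).
\]

Put $\rho=3B^{12}/\beta\le3B^{-33}$. Let $x_z$ be uniform on $[\rho,1-\rho]$. Let $x^j=x_z\one+u^j/\beta$, where $u^1,\dots,u^R$ are independent copies of $u$, independent of $x_z$. The density $g$ of $x$ is supported on the unit cube, and
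\[
\Ent(g)=\log(1-2\rho)+R\bigl(\Ent(u)-q\log\beta\bigr)\ \ge\ -\tau+R\lambda(1-11/B).
\]

It remains to show that $\E_g\widehat F\le\E_XF$ for every submodular $F$. For $t>x_z$ the level set $A=\{x>t\}$ avoids $z$, and submodularity gives
\[
F(A)\le F(\emptyset)+\sum_j\bigl(F(A\cap N_j)-F(\emptyset)\bigr).
\]
For $t<x_z$ it contains $z$, and submodularity gives
\[
F(A)\le F(\Omega)+\sum_j\ \sum_{l:\,l_j\notin A}\theta^j_{l^-}(F).
\]
Integrate over $t$. The term $\theta^j_\kappa(F)$ occurs on an interval whose length is $1/\beta$ times the gap of $\kappa$ in $u^j$. Since $\E x_z=1/2$, taking expectations gives
\[
\E_g\widehat F\le\frac{F(\emptyset)+F(\Omega)}2+\frac1\beta\sum_{j=1}^R\sum_\kappa v_\kappa\theta^j_\kappa(F)\le\E_XF,
\]
by \eqref{eq:vw} and \eqref{eq:mean}. Now \eqref{eq:gibbs} yields $L(X)\le-\Ent(g)\le\tau-\frac9{10}R\lambda$.

\medskip\noindent\textbf{Perturbed samples.}
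Apply Proposition~\ref{prop:binary}(c) with $\delta=n^{-2}=R^{-2}B^{-156}/4$. We have $d\le2RB$, and in case (Y) we have $\osc F_H\le\beta dB$. Both error terms, $4d^2\delta$ and $2d\delta(1+\beta dB)$, are at most $4RB^{-108}<R\lambda/10$. \qed

\section{Proof of Corollary~\ref{cor:main}}\label{app:cor}

We use the samples from the proof of Theorem~\ref{thm:main}(a). Part (i) is immediate, because $L(X)$ is the average of the fitted values.

For (ii), write $f_X=f_F$ with $F$ a minimizer of $J$. If $G$ is submodular, then $J(F+tG)\ge J(F)$ for $t\ge0$. Differentiating at $t=0$ gives $\E_{f_X}\widehat G\le\E_XG$. For $G=F$ we may also take $-1<t<0$, so equality holds. It follows that $\Ent(f_X)=J(F)=-L(X)$.

Let $H^\circ$ be the set function that vanishes at $\emptyset$, equals $b$ on $\cP$, and equals $1$ on larger sets. Define $F^\circ=F_{H^\circ}$ by the formula in Appendix~\ref{app:gap}. Its Lov\'asz extension is computable in polynomial time, and it has polynomially bounded values and Lipschitz constant.

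In case (Y) we have $F^\circ\le F_H$. So $\E_{f_X}\widehat F^\circ\le\E_XF_H\le Rq+R\lambda/B$, by \eqref{eq:Ymean}. The proof of \eqref{eq:Yint} did not use submodularity, so that bound holds for $F^\circ$ in both cases. In case (N), inequality \eqref{eq:gibbs} therefore gives
\[
\E_{f_X}\widehat F^\circ\ge-L(X)+\tau+Rq-2R\lambda/B\ge Rq+\tfrac45R\lambda.
\]
Run the sampler with a sufficiently small inverse polynomial $\delta$, and project its outputs onto the cube. The mean of $\widehat F^\circ$ over polynomially many outputs then distinguishes (Y) from (N) with high probability.

For (iii), we decide between (Y) and (N) within the polynomial hierarchy. Guess a circuit of the promised size that computes a function $F'$ on the subsets of $\Omega$. Check that $\Delta_{F'}\le4d^{-2}$ and $\osc F'\le M+1$; this is a $\mathsf{coNP}$ condition. After subtracting $F'(\emptyset)$, the integral in $J(F')$ is approximated by an exponentially long sum of positive terms, each computable in polynomial time. By Stockmeyer's theorem \cite{Stock}, such a sum can be approximated within any constant factor greater than one in the polynomial hierarchy. So we can estimate $-J(F')$ within $1$. Accept if the estimate is at least $\tau-R\lambda/2$.

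By Lemma~\ref{lem:repair}, the estimate never exceeds $L(X)+3$. Hence no guess is accepted in case (N). In case (Y), let $f$ be the promised density, and let $F$ be the restriction of $-\log f$ to $\{0,1\}^d$. As in Appendix~\ref{app:binary}, $F$ is finite and submodular, and $-J(F)\ge\ell(f)\ge L(X)-d^{1-\varepsilon}\ge-d$. In particular $\osc F\le M$. The promised circuit, with its sign reversed, passes the check and gives an estimate of at least $L(X)-d^{1-\varepsilon}-2$. It is therefore accepted. By Theorem~\ref{thm:pairs}, $\PS$ is contained in the polynomial hierarchy, and so the two are equal. \qed

\end{document}
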